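\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Restricted SOS Models and Particles on a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Felder and Ren on the restricted elliptic quantum group of type $A$: its $R$-matrix obeys the Yang--Baxter equation, and the characters of the exterior powers have determinants as common eigenfunctions. The proof reads basis vectors as sequences of jumps of particles on a circle and does not use the unrestricted model.
\end{abstract}

\section{Introduction}

A restricted solid-on-solid model has finitely many heights, but the usual road to it goes through a model with infinitely many. One solves the Yang--Baxter equation for generic heights, moves them to integer points, where the solution has poles, and checks that a finite part survives. We show that in type $A$ it is quicker to stay in the finite model.

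\subsection{The restricted elliptic quantum group}

The restricted models are due to Andrews, Baxter and Forrester \cite{ABF} and, in higher rank, to Jimbo, Miwa and Okado \cite{JMO1,JMO2}. Felder and Ren \cite{FR} attached to the type $A$ models a quantum group, whose representations are vector spaces graded by a groupoid. Their paper does not label one statement as the main theorem. We take its main result to be the construction named in its title together with the theorem in which that construction ends:
\begin{enumerate}\itemsep=0pt
\item[(1)] The elliptic $R$-matrix acts on the tensor square of the restricted vector representation $V$ and obeys the Yang--Baxter equation \cite[Proposition~4.1, Corollary~4.2]{FR}.
\item[(2)] The characters of the exterior powers of $V$ are the elementary symmetric polynomials in the shift operators, truncated to the alcove, and certain explicit determinants are common eigenfunctions \cite[Section~4.4, Theorem~4.4]{FR}.
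\end{enumerate}
We prove both for every rank and level, assuming only standard properties of the theta function.

\subsection{Earlier proofs}

In \cite{FR} statement (1) is deduced from the unrestricted dynamical Yang--Baxter equation, which is quoted from \cite{Felder} and contains most of the work. That equation is a system of theta function identities, which take different forms on the weights $2\epsilon_i+\epsilon_j$ and $\epsilon_i+\epsilon_j+\epsilon_l$. The original proof \cite{JMO1,JMO2} also treats the unrestricted model first, and the recent paper of Ani\'c and Felder \cite{AF} takes its $R$-matrices from \cite{JMO2}.

As for (2), the second exterior power is computed case by case in \cite[Appendix~A]{FR}, and the characters of the higher powers are stated without proof. Fusion for these models goes back to \cite{JKMO}, and exterior powers for the unrestricted quantum group are treated in \cite{FV}.

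\subsection{Labelling jumps by their sites}

A height is a configuration of particles on a discrete circle, and a basis vector of $V^{\otimes k}$ is a sequence of $k$ jumps. The usual notation records \emph{which particle} jumps. We record instead \emph{from which site} it jumps. The $R$-matrix is then given by one formula, without dynamical shifts, and its multipliers as a function of the spectral parameter are roots of unity. Liouville's theorem disposes of all matrix entries of the Yang--Baxter equation except those in which the last jump becomes the first, and these agree term by term. No cubic identity between theta functions has to be checked. In the same notation the exterior powers are computed by sorting.

The ingredients have a history. Particles on a circle were used for quantum cohomology and fusion rings by Postnikov \cite{Postnikov} and by Korff and Stroppel \cite{KS}. The sites of the jumps play the role of the contents in Young's seminormal form and in Wenzl's version of it at roots of unity \cite{Wenzl}. Our formula \eqref{e-B} is a truncation, at torsion points, of the $R$-operator of Shibukawa and Ueno \cite{SU}; see \cite{FP} for a different finite reduction of that operator. Arguments by quasi-periodicity and inversion are classical in this subject, see \cite{JMO2}. What we add is the observation that together they give a direct proof in the restricted model. The last step, from the characters to their eigenfunctions, is in substance that of \cite{FR}, written with a generating function.

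\subsection{Outline of the paper}

In Section~\ref{s-2} we rewrite the $R$-matrix in terms of jumps. Statement (1) is proved in Section~\ref{s-3} and statement (2) in Section~\ref{s-4}; these two sections are independent of each other. For completeness Appendix~\ref{s-A} proves the theorems of \cite[Section~5]{FR} on a toy model without spectral parameter. The argument there is Hayashi's \cite{Hayashi}, and we claim no simplification of it.

\section{Particles on a circle}\label{s-2}

\subsection{Elliptic functions}

Fix integers $r>n\geq2$ and $\tau$ with $\operatorname{Im}\tau>0$. Put $q=\mathrm e^{2\pi\mathrm i/r}$ and $\Lambda=r\mathbb Z+r\tau\mathbb Z$. Let $[z]=r\theta(z/r,\tau)/\theta'(0,\tau)$, where $\theta$ is the odd Jacobi theta function. Thus $[z]$ is odd and entire, its zeros are simple and form the lattice $\Lambda$, its derivative at $0$ is $1$, and
\[
 [z+r]=-[z],\qquad [z+r\tau]=-\mathrm e^{-\pi\mathrm i\tau-2\pi\mathrm iz/r}[z].
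\]
The Kronecker function
\[
 \phi(x,z)=\frac{[x+z]}{[x][z]}
\]
is $r$-periodic in both variables, and we use it for nonzero $x\in\mathbb Z/r\mathbb Z$. Its poles in $z$ are simple and lie on $\Lambda$, and the residue at $0$ is $1$. With $\wp$ the Weierstrass function of $\Lambda$, we have
\begin{equation}\label{e-phi}
 \phi(x,z+r\tau)=q^{-x}\phi(x,z),\qquad
 \phi(-x,-z)=-\phi(x,z),\qquad
 \phi(x,z)\phi(x,-z)=\wp(x)-\wp(z).
\end{equation}
The last identity holds because both sides are even elliptic functions of $z$ that are regular off $\Lambda$, have principal part $-z^{-2}$ at $0$, and vanish at $z=x$.

\subsection{The vector representation}

We recall the definitions of \cite{FR}. The set of heights is the alcove
\[
 A=\{a\in\mathbb Z^n/\mathbb Z(1,\dots,1)\mid a_1>\dots>a_n>a_1-r\}.
\]
The groupoid $\pi$ has an arrow $(a,\mu)$ from $a$ to $a+\mu$ whenever $\mu\in\mathbb Z^n$ and $a,a+\mu\in A$. A $\pi$-graded vector space is a family of vector spaces indexed by the arrows, and
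\[
 (W\otimes Z)_{(a,\mu)}=\bigoplus_\nu W_{(a,\nu)}\otimes Z_{(a+\nu,\mu-\nu)}.
\]
Let $(\epsilon_i)$ and $(v_i)$ be the standard bases of $\mathbb Z^n$ and $\mathbb C^n$. The nonzero components of $V$ are $V_{(a,\epsilon_i)}=\mathbb Cv_i$. Hence $(V^{\otimes k})_{(a,\mu)}$ has a basis consisting of the tensors $v_{i_1}\otimes\dots\otimes v_{i_k}$ such that $\epsilon_{i_1}+\dots+\epsilon_{i_k}=\mu$ and $a+\epsilon_{i_1}+\dots+\epsilon_{i_j}\in A$ for all $j$. We call them \emph{paths} of degree $(a,\mu)$.

On paths starting at $a$, the elliptic $R$-matrix is given by $\check R(z)\,v_i\otimes v_i=v_i\otimes v_i$ and
\begin{equation}\label{e-R}
 \check R(z)\,v_i\otimes v_l=\frac{[x+z][1]}{[x][1-z]}\,v_i\otimes v_l
 -\frac{[x-1][z]}{[x][1-z]}\,v_l\otimes v_i,\qquad i\neq l,\quad x=a_i-a_l.
\end{equation}
The operator $\check R(z)^{(j,j+1)}$ applies this rule to the factors $j$ and $j+1$ of a path, with $a$ replaced by the height reached after $j-1$ steps.

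\subsection{Jumps}\label{ss-jumps}

Choose a representative of $a\in A$ and place the $i$th particle at the site $a_i$ of the circle $\mathbb Z/r\mathbb Z$. The particles occupy distinct sites, and $a+\epsilon_i\in A$ if and only if the site $a_i+1$ is empty. By the \emph{jump}~$c$ we mean the move of a particle from the site $c$ to the empty site $c+1$. A path starting at $a$ is then the same thing as a sequence $p=(c_1,\dots,c_k)$ of jumps that can be made one after the other.

Between two occurrences of a jump $c$, the site $c$ must be refilled and the site $c+1$ emptied. This takes the jumps $c-1$ and $c+1$, which are different since $r\geq3$. Therefore
\begin{equation}\label{e-distinct}
 c_j\neq c_{j+1},\qquad c_j\neq c_{j+2}.
\end{equation}
Let $s_jp$ be the sequence $p$ with $c_j$ and $c_{j+1}$ exchanged. If $c_j-c_{j+1}\neq\pm1$, the two jumps involve disjoint pairs of sites. In that case $s_jp$ is again a path, obtained from $p$ by exchanging two tensor factors. So we may define operators on $V^{\otimes k}$ by
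\begin{equation}\label{e-B}
 B_j(z)p=\phi(x,z)\,p+b(x)\,s_jp,\qquad x=c_j-c_{j+1},\qquad
 b(x)=\begin{cases}\phi(x,-1),&x\neq\pm1,\\ 0,&x=\pm1.\end{cases}
\end{equation}

\begin{Proposition}\label{p-B}
We have $\check R(z)^{(j,j+1)}=B_j(z)/\phi(-1,z)$. In particular $\check R(z)$ is a well-defined endomorphism of $V\otimes V$.
\end{Proposition}

\begin{proof}
The two jumps are made by the same particle exactly when $x=-1$, and then both sides fix $p$. Otherwise $x$ is congruent modulo $r$ to the $x$ of \eqref{e-R}. Multiplication by $\phi(-1,z)=[1-z]/([1][z])$ turns the two coefficients in \eqref{e-R} into $\phi(x,z)$ and $\phi(x,-1)$. The latter equals $b(x)$, since $\phi(1,-1)=0$.
\end{proof}

\section{The Yang--Baxter equation}\label{s-3}

\subsection{Periodicity and inversion}

Let $X_j$ be the operator multiplying a path by $q^{c_j}$. It commutes with $B_l(z)$ if $j\neq l,l+1$.

\begin{Lemma}\label{l-B}
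The function $B_j(z)$ is $r$-periodic, its poles are simple and lie on $\Lambda$, and its residue at $0$ is the identity. Moreover
\[
 B_j(z+r\tau)=X_j^{-1}B_j(z)X_{j+1},\qquad B_j(z)B_j(-z)=\wp(1)-\wp(z).
\]
\end{Lemma}

\begin{proof}
The first sentence is clear from \eqref{e-B}. Passing from $B_j(z)$ to $X_j^{-1}B_j(z)X_{j+1}$ multiplies the first term of \eqref{e-B} by $q^{-x}$ and leaves the second unchanged, as does the shift by $r\tau$.

In $B_j(z)B_j(-z)p$ the coefficient of $s_jp$ is $b(x)(\phi(x,-z)+\phi(-x,z))=0$, and that of $p$ is $\wp(x)-\wp(z)+b(x)b(-x)$. Finally $b(x)b(-x)=\wp(1)-\wp(x)$: for $x\neq\pm1$ this follows from \eqref{e-phi}, and for $x=\pm1$ both sides vanish.
\end{proof}

\subsection{An application of Liouville's theorem}

\begin{Theorem}\label{t-YB}
The endomorphism $\check R(z)$ of $V\otimes V$ obeys $\check R(z)\check R(-z)=\mathrm{id}$ and
\[
 \check R(z-w)^{(23)}\check R(z)^{(12)}\check R(w)^{(23)}
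 =\check R(w)^{(12)}\check R(z)^{(23)}\check R(z-w)^{(12)}.
\]
\end{Theorem}

\begin{proof}
The first relation follows from Lemma~\ref{l-B}, since $\phi(-1,z)\phi(-1,-z)=\wp(1)-\wp(z)$. For the second, fix $u\notin\Lambda$. By Proposition~\ref{p-B} we have to show that
\[
 D(w)=B_2(u)B_1(u+w)B_2(w)-B_1(w)B_2(u+w)B_1(u)
\]
vanishes. Lemma~\ref{l-B} gives $D(w+r)=D(w)$ and $D(w+r\tau)=X_1^{-1}D(w)X_3$. Modulo $\Lambda$ the only possible poles are simple poles at $w=0$ and $w=-u$, with residues
\[
 B_2(u)B_1(u)-B_2(u)B_1(u)=0,\qquad B_2(u)B_2(-u)-B_1(-u)B_1(u)=0.
\]
So the coefficient of a path $(d_1,d_2,d_3)$ in $D(w)(c_1,c_2,c_3)$ is an entire $r$-periodic function of $w$, which the shift by $r\tau$ multiplies by $q^{c_3-d_1}$. As $|q|=1$, it is bounded and hence constant. It is therefore zero unless $d_1=c_3$.

It remains to compare, in the two products, the terms that begin with $c_3$. By \eqref{e-distinct}, $c_3$ differs from $c_1$ and $c_2$, so it must be exchanged with each of them in turn. In the first product this is done by the two right factors, and in the second by the two left factors. Either way it contributes $b(c_1-c_3)b(c_2-c_3)$, whatever the order of $c_1$ and $c_2$. The remaining factor has argument $u$ and acts on the pair $(c_1,c_2)$. Thus both products give
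\[
 b(c_1-c_3)\,b(c_2-c_3)\,\bigl(\phi(c_1-c_2,u)\,(c_3,c_1,c_2)+b(c_1-c_2)\,(c_3,c_2,c_1)\bigr).\qedhere
\]
\end{proof}

\section{Exterior powers}\label{s-4}

\subsection{Relations}

The symmetric square is $S^2V=\operatorname{Im}\check R(-1)\subset V\otimes V$, and $\bigwedge^kV$ is the quotient of $V^{\otimes k}$ by the sum of the images of the operators $\check R(-1)^{(j,j+1)}$. We omit the evaluation point in the notation $\bigwedge^kV(z)$ of \cite{FR}, since the graded vector space, and hence the character, does not depend on it.

Put $z=-1$ in \eqref{e-B} and note that $\phi(x,-1)$ vanishes only for $x=1$. We find that $\bigwedge^kV$ is spanned by the paths, subject to the relations
\begin{equation}\label{e-rel}
 p=0\quad\text{if } c_{j+1}=c_j+1,\qquad\qquad p+s_jp=0\quad\text{if } c_{j+1}\neq c_j\pm1.
\end{equation}

\begin{Remark}
The space $S^2V$ is also the kernel of $\check R_{\rm reg}(1)=\operatorname{res}_{z=1}\check R(z)=-[1]^2B_1(1)$, which is its definition in \cite{FR}. Indeed $B_1(1)p=0$ exactly when $x=-1$, and $B_1(1)s_1p=-B_1(1)p$ for $x\neq\pm1$. In \cite[Section~4.4]{FR} the quotient is said to be taken by the images of $\check R_{\rm reg}(1)$. This must be read as kernels: otherwise the paths $v_i\otimes v_i$ would survive, contrary to the character formula and to the exact sequence $0\to S^2V\to V\otimes V\to\bigwedge^2V\to0$ given in that paper.
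\end{Remark}

\subsection{Characters}

The character of a $\pi$-graded vector space $W$ is the function $(a,\mu)\mapsto\dim W_{(a,\mu)}$. It acts on functions on $A$ by
\[
 (\operatorname{ch}_Wf)(a)=\sum_\mu\dim W_{(a,\mu)}\,f(a+\mu).
\]
For $I\subset\{1,\dots,n\}$ put $\epsilon_I=\sum_{i\in I}\epsilon_i$. Let $t_i$ be the shift by $\epsilon_i$, $\chi_A$ the characteristic function of $A$, and $e_k$ the $k$th elementary symmetric polynomial.

\begin{Proposition}\label{p-ch}
Let $0\leq k<r$ and let $(a,\mu)$ be an arrow of $\pi$. The space $(\bigwedge^kV)_{(a,\mu)}$ is one-dimensional if $\mu=\epsilon_I$ with $|I|=k$, and zero otherwise. In other words,
\[
 \operatorname{ch}_{\bigwedge^kV}=\chi_A\,e_k(t_1,\dots,t_n)\,\chi_A.
\]
\end{Proposition}

\begin{proof}
We may assume that $\mu_i\geq0$ and $\sum\mu_i=k$. All paths of degree $(a,\mu)$ consist of the same $k$ jumps $a_i+m$, $0\leq m<\mu_i$, in some order. As $k<r$, some site is missing from this list. Rotate the circle so that this site is $0$, and regard the jumps as integers between $1$ and $r-1$.

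If $c_j<c_{j+1}$, then $1\leq c_{j+1}-c_j\leq r-2$, so by \eqref{e-rel} either $p=0$ or $p=-s_jp$. By sorting, every path is thus zero or equal, up to sign, to a decreasing path. There is at most one decreasing path. Since the successive jumps of one particle increase, there is none unless $\mu=\epsilon_I$ for some $I$.

If $\mu=\epsilon_I$, let the particles in $I$ jump in decreasing order of their sites. No jump is blocked: a particle sitting just ahead of a member of $I$ belongs to $I$, because $a+\epsilon_I\in A$, and so it has already left. The resulting path is nonzero in the quotient, since the usual projection $(\mathbb C^n)^{\otimes k}\to\bigwedge^k\mathbb C^n$ respects \eqref{e-rel} and sends it to $\pm\bigwedge_{i\in I}v_i$.
\end{proof}

\subsection{Eigenfunctions}

Pick any $n$th root $q^{1/n}$ of $q$. For $\lambda\in A$ put $\bar\lambda_i=\lambda_i-\frac1n\sum_j\lambda_j$ and $y_i=q^{\bar\lambda_i}$, and let
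\[
 \psi_\lambda(a)=q^{-\frac1n\sum_ia_i\sum_i\lambda_i}\det\bigl(q^{\lambda_ia_j}\bigr)=\det\bigl(y_i^{a_j}\bigr).
\]
As $y_1\cdots y_n=1$, this is a function on $\mathbb Z^n/\mathbb Z(1,\dots,1)$, and in particular on $A$.

\begin{Theorem}\label{t-eigen}
For $\lambda\in A$ and $0\leq k\leq n$,
\[
 \operatorname{ch}_{\bigwedge^kV}\psi_\lambda=e_k\bigl(q^{\bar\lambda_1},\dots,q^{\bar\lambda_n}\bigr)\psi_\lambda.
\]
\end{Theorem}

\begin{proof}
Let $a\in A$. The determinant is linear in each row and in each column, so
\[
 \prod_{i=1}^n(1+ty_i)\,\psi_\lambda(a)=\det\bigl(y_i^{a_j}+ty_i^{a_j+1}\bigr)=\sum_It^{|I|}\psi_\lambda(a+\epsilon_I).
\]
If $a'=a+\epsilon_I\notin A$, then two particles of $a'$ share a site. Two columns of $(q^{\lambda_ia'_j})$ are then equal, and the term vanishes. Now compare the coefficients of $t^k$ and apply Proposition~\ref{p-ch}.
\end{proof}

\begin{Remark}
Nothing is lost by taking $k\leq n$. If $r\geq n+2$, Proposition~\ref{p-ch} gives $\bigwedge^{n+1}V=0$. All higher powers then vanish too, and for $k>n$ the theorem reads $0=0$. If $r=n+1$, there is a single empty site, so that always $c_{j+1}=c_j-1$. Then $\bigwedge^kV=V^{\otimes k}$ has an invertible character, and the formula is false for $k>n$.
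\end{Remark}

\begin{Remark}
For $q^{1/n}=\mathrm e^{2\pi\mathrm i/(nr)}$ the $\psi_\lambda$ form a basis of the functions on $A$. They are nonzero, since $\psi_\lambda(n-1,\dots,1,0)$ is a Vandermonde determinant. Their eigenvalues determine the set $\{y_i\}$, and hence the subset $\bigcup_i(\bar\lambda_i+r\mathbb Z)$ of $\mathbb R$. The $\bar\lambda_i$ are the only $n$ consecutive points of this subset with sum zero. So different $\lambda$ have different joint eigenvalues.
\end{Remark}

\appendix
\section{Constant $R$-matrices at roots of unity}\label{s-A}

Section~5 of \cite{FR} concerns the semisimple quotient $C$ of the category of tilting modules of a quantum group at a root of unity. As there, we take the following facts as given, see \cite{Sawin}. The category $C$ is $\mathbb C$-linear, abelian and braided monoidal. Every object is a finite direct sum of objects from a finite family $(L_a)$, which contains the unit $L_0$, and $\dim\operatorname{Hom}(L_a,L_b)=\delta_{ab}$. In this appendix $\pi$ is the groupoid with exactly one arrow $a\to b$ for each pair of labels.

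\begin{Theorem}
The formula $\hat W_{a\to b}=\operatorname{Hom}(L_a,W\otimes L_b)$ defines a faithful exact monoidal functor from $C$ to $\pi$-graded vector spaces. The braiding induces isomorphisms $\check R_{W,Z}\colon\hat W\otimes\hat Z\to\hat Z\otimes\hat W$ that obey the Yang--Baxter equation and the relations
\[
 \check R_{W\otimes W',Z}=\check R_{W,Z}^{(12)}\check R_{W',Z}^{(23)},\qquad
 \check R_{W,Z\otimes Z'}=\check R_{W,Z'}^{(23)}\check R_{W,Z}^{(12)}.
\]
\end{Theorem}

\begin{proof}
We follow \cite[Section~4]{Hayashi}. The functor is exact because exact sequences in $C$ split. It is faithful because the components $\hat f_{a\to0}=\operatorname{Hom}(L_a,f)$ determine $f$. The map
\[
 \bigoplus_b\operatorname{Hom}(L_a,W\otimes L_b)\otimes\operatorname{Hom}(L_b,Y)\to\operatorname{Hom}(L_a,W\otimes Y),\qquad
 f\otimes g\mapsto(\mathrm{id}\otimes g)f,
\]
is bijective for simple $Y$, and hence for all $Y$ by additivity. Taking $Y=Z\otimes L_c$ gives a natural isomorphism $\hat W\otimes\hat Z\to\widehat{W\otimes Z}$. It is associative, since both bracketings send $f\otimes g\otimes h$ to $(\mathrm{id}\otimes\mathrm{id}\otimes h)(\mathrm{id}\otimes g)f$. The identities of the $L_a$ form a basis of $\hat L_0$ and act as units. So the functor is monoidal, and it carries the two hexagon axioms and the braid relation of $C$ to the stated equations.
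\end{proof}

\end{document}
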